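# A short proof of global strong solvability for affine Darken diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bothe recently proved that Maxwell–Stefan diffusion with affine Darken coefficients has global strong solutions for arbitrary positive data and any number of species. We give a short proof of the full theorem. Its core is a Liouville theorem, obtained from one lexicographic maximum and one logarithmic test. The proof uses no De Giorgi or Moser iteration and no entropy other than the mixing entropy. It also removes the assumption that the species parameters are distinct.

## 1. Introduction

### The theorem

Let $N\ge3$, and put
$$\mathcal S^\circ=\Big\{u\in\mathbb R^N: u_i>0,\ \sum_i u_i=1\Big\},\qquad E=\Big\{\xi\in\mathbb R^N:\sum_i\xi_i=0\Big\}.$$
Fix $0<\delta_1<\dots<\delta_N$. Let $\sigma,\tau$ be $C^3$ near the closed simplex, and assume that on the closed simplex
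$$d_i(u):=\sigma(u)+\tau(u)\delta_i\in[d_*,d^*],\qquad 0<d_*\le d^*<\infty .$$
Define $A(u):E\to E$ by
$$(A(u)\xi)_i=d_i(u)\xi_i-u_i\sum_k d_k(u)\xi_k. \tag{1}$$
Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected $C^{2+\alpha}$ domain, $0<\alpha<1$. The affine Darken system is
$$\partial_tu=\operatorname{div}(A(u)\nabla u)\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,\qquad u(0)=u^0. \tag{2}$$
Its equivalent Maxwell–Stefan form is recalled in Section 2.

Fix $p>n+2$ and set
$$X_0=L^p(\Omega;E),\qquad X_1=\{v\in W^{2,p}(\Omega;E):\partial_\nu v=0\},$$
$$X_{\rm tr}=(X_0,X_1)_{1-1/p,p}=\{v\in B^{2-2/p}_{p,p}(\Omega;E):\partial_\nu v=0\}\hookrightarrow C^1(\overline\Omega),$$
$$\mathbb E(I)=W^{1,p}(I;X_0)\cap L^p(I;X_1).$$
Let $\bar u$ be the mean of $u^0$. A *strong solution* on $[0,T)$ is a solution of (2) with $u-\bar u\in\mathbb E(0,T')$ for all $T'<T$. Deleting the last component gives the reduced variables used in [4].

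**Theorem 1** (Bothe [4, Theorem 1.1]). *Let $u^0\in B^{2-2/p}_{p,p}(\Omega;\mathbb R^N)$ satisfy $u^0(\overline\Omega)\subset\mathcal S^\circ$ and $\partial_\nu u^0=0$.*

1. *Problem (2) has a unique strong solution on $[0,\infty)$, and $u-\bar u\in C([0,\infty);X_{\rm tr})$.*
2. *The solution stays in a compact subset of $\mathcal S^\circ$.*
3. *There is $\beta\in(0,\alpha)$ such that, for every $t_0>0$,*
$$\sup_{s\ge t_0}\|u\|_{C^{1+\beta/2,2+\beta}([s,s+1]\times\overline\Omega)}<\infty.$$
4. *The relative entropy $\int_\Omega\sum_i u_i\log(u_i/\bar u_i)\,dx$ and the norms $\|u(t)-\bar u\|_{L^2}$ and $\|u(t)-\bar u\|_{C^1}$ decay exponentially.*

### Previous results

For Maxwell–Stefan systems, local strong solutions were obtained in [1, 12], global weak solutions by Jüngel and Stelzer [14], and partial regularity by Braukhoff, Raithel and Zamponi [6]. In 2026 Bothe proved large-data global strong solvability for additive frictions [2], for three species [3], and for the affine Darken class [4].

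The proof in [4] is the only proof of Theorem 1 that I know of. Like [2, 3], it rewrites the system in Stieltjes root coordinates. It then constructs one-sided Euler–Poisson–Darboux entropies, stabilizes them with the mixing entropy, and runs a full De Giorgi argument up to the boundary. It concludes with frozen symmetrizers, two quantitative conormal Schauder estimates proved for the purpose, and a recursion for the trace norm.

### What is new

The proof below needs none of these steps. It replaces them with the following statement.

**Theorem 2** (Liouville theorem). *Let $u$ be a distributional solution of $\partial_tu=\operatorname{div}(A(u)\nabla u)$ on $(-\infty,0)\times\mathbb R^n$, with $\nabla u\in L^2_{\rm loc}$ and with values in a compact subset of $\mathcal S^\circ$. Then $u$ is constant.*

Certain linear functions of $u$ solve scalar drift–diffusion equations, so one would like to use the strong maximum principle. There are two obstacles: the drift is only square integrable, and extrema need not be attained.

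We show that the strong maximum principle still holds at the vertex of any cylinder on which $u$ has small mean oscillation. We then consider *all* ancient solutions with a fixed small mean oscillation on the unit cylinder. Their vertex values form a compact set, and this set contains almost every value of every nonconstant ancient solution. So the extrema are attained at points where the maximum principle applies.

The passage from Theorem 2 to Theorem 1 uses only standard linear estimates and local existence, stated in Section 5. One constant comes from a compactness argument and is not explicit. Section 6 extends Theorem 1 to repeated $\delta_i$, which [4] treats only for constant pair diffusivities.

### Credit

The roots $z_j$ and their invariant rectangle are taken from Bothe [2, 4]; here they only label a family of hyperplanes. Such families are familiar from Temple's hyperbolic systems [20]. Section 3 is classical partial regularity [9, 11], with relative entropy in place of energy as in [6]. Testing a logarithm against a Gaussian is Nash's idea [16]. That a Liouville property implies regularity goes back to Giaquinta–Nečas [10] and John [13]. Bothe [5] uses reflection and ancient solutions with bounded gradient for a ternary Darcy model. Everything we need from these works is proved below.

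## 2. Three algebraic facts

**Symmetry.** On $E$ define $\langle\xi,\zeta\rangle_u=\sum_i\xi_i\zeta_i/u_i$. By (1), $\langle\zeta,A(u)\xi\rangle_u=\sum_i d_i\xi_i\zeta_i/u_i$. Hence
$$A(u)\text{ is self-adjoint for }\langle\cdot,\cdot\rangle_u,\text{ with eigenvalues in }[d_*,d^*]. \tag{3}$$

**Scalar equations.** For $\lambda$ in one of the gaps $(\delta_j,\delta_{j+1})$, put
$$w_\lambda(\xi)=\sum_i\frac{\xi_i}{\delta_i-\lambda}\quad(\xi\in\mathbb R^N),\qquad a_\lambda(u)=\sigma(u)+\tau(u)\lambda .$$
As a convex combination of $d_1$ and $d_N$, the function $a_\lambda$ takes values in $[d_*,d^*]$. Since $d_i=a_\lambda+\tau(\delta_i-\lambda)$, we have for $\xi\in E$
$$w_\lambda(A(u)\xi)=a_\lambda(u)w_\lambda(\xi)-w_\lambda(u)\sum_kd_k\xi_k. \tag{4}$$
Put $b=\sum_kd_k(u)\nabla u_k$. If $\partial_tu=\operatorname{div}(A(u)\nabla u)$, then $w=w_\lambda(u)$ solves
$$\partial_tw=\operatorname{div}\big(a_\lambda(u)\nabla w-wb\big),\qquad |b|\le C|\nabla u|. \tag{5}$$

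**Labels.** For $u\in\mathcal S^\circ$, the function $\lambda\mapsto w_\lambda(u)$ increases strictly from $-\infty$ to $+\infty$ on each gap. Let $z_j(u)$ be its zero in the $j$th gap. For $\lambda$ in that gap,
$$\operatorname{sign}w_\lambda(u)=\operatorname{sign}\big(\lambda-z_j(u)\big). \tag{6}$$
In particular $z_j$ is continuous. The polynomial $\sum_iu_i\prod_{k\ne i}(\delta_k-\lambda)$ has the same zeros and leading term as $\prod_j(z_j-\lambda)$. Setting $\lambda=\delta_i$ gives
$$u_i=\frac{\prod_{j=1}^{N-1}(z_j(u)-\delta_i)}{\prod_{k\ne i}(\delta_k-\delta_i)}. \tag{7}$$
So the labels $z_1,\dots,z_{N-1}$ determine $u$.

*Remark (Maxwell–Stefan form).* With pair diffusivities $\mathcal D_{ik}=d_id_k\sum_lu_l/d_l$, the Maxwell–Stefan system is
$$\partial_tu_i+\operatorname{div}\mathbf j_i=0,\qquad\sum_i\mathbf j_i=0,\qquad \nabla u_i=\sum_{k\ne i}\frac{u_i\mathbf j_k-u_k\mathbf j_i}{\mathcal D_{ik}},$$
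with $\mathbf j_i\cdot\nu=0$ on $\partial\Omega$. The third relation says $\mathbf j_i=u_iq-d_i\nabla u_i$, where $q=(\sum_k\mathbf j_k/d_k)/(\sum_ku_k/d_k)$. Summing over $i$ gives $q=b$, so $\mathbf j=-A(u)\nabla u$. Conversely, this flux has zero sum and satisfies $q=b$. By (3), its normal component vanishes exactly when $\partial_\nu u=0$. Thus the system is equivalent to (2).

## 3. Weak solutions with small mean oscillation

In Sections 3 and 4 we fix $\kappa>0$ and the compact convex set $K=\{u\in\mathcal S^\circ:\min_iu_i\ge\kappa\}$. Constants may depend on $K$, $n$ and $A$.

For $P=(t_0,x_0)$ let $Q_r(P)=(t_0-r^2,t_0)\times B_r(x_0)$, and let $Q_r=Q_r(0)$. Write $\operatorname{avg}$ for a mean value, and define the mean oscillation
$$e_u(P,r)=\Big(\operatorname*{avg}_{Q_r(P)}\big|u-\operatorname*{avg}_{Q_r(P)}u\big|^2\Big)^{1/2}.$$

To treat the boundary by reflection, we allow a slightly perturbed spatial metric. For $0\le\gamma\le\frac12$, a *$\gamma$-solution* in a cylinder is a $K$-valued function $u$, with $\nabla u\in L^2_{\rm loc}$, such that
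$$\partial_tu=\sum_k\partial_kJ_k,\qquad J_k=\sum_lG_{kl}A(u)\partial_lu,$$
in distributions, for some measurable symmetric matrix field $G$ with $|G-I|\le\gamma$ in operator norm. An *ancient solution* is a $0$-solution in $(-\infty,0)\times\mathbb R^n$. The equation is preserved by the rescalings $u(t_0+r^2t,x_0+rx)$, with the same $\gamma$.

If $\Phi$ is $C^2$ near a compact convex set containing the values of $u$, then
$$\partial_t\Phi(u)=\sum_k\partial_k\big(\Phi'(u)J_k\big)-\sum_k\Phi''(u)[\partial_ku,J_k]. \tag{8}$$
Indeed, (8) holds for space-time mollifications of $u$ and $J$. It passes to the limit because the mollifications of $\nabla u$ and $J$ converge in $L^2_{\rm loc}$, and those of $u$ converge boundedly almost everywhere.

The relative entropy $H(u|c)=\sum_i\big(u_i\log(u_i/c_i)-u_i+c_i\big)$ has Hessian $\langle\cdot,\cdot\rangle_u$ in $u$. For $u,c\in K$,
$$\tfrac12|u-c|^2\le H(u|c)\le C|u-c|^2,\qquad |D_uH(u|c)|\le C|u-c|. \tag{9}$$

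**Lemma 3.**

*(a) If $u$ is a $\gamma$-solution in $Q_r$ and $c\in K$, then*
$$\int_{Q_{r/2}}|\nabla u|^2\le \frac C{r^2}\int_{Q_r}|u-c|^2 .$$

*(b) If $u^m$ is a $\frac1m$-solution in $Q_m$ for each large $m$, then a subsequence converges to an ancient solution in $L^2(Q_R)$ for every $R$.*

*Proof.* (a) Take $\Phi=H(\cdot|c)$ in (8). By (3) and $G\ge\frac12I$, the last sum is at least $\frac12d_*|\nabla u|^2$.

Let $\varphi$ be a cutoff that equals $1$ on $Q_{r/2}$, vanishes near the bottom and side of $Q_r$, and satisfies $|\partial_t\varphi|+|\nabla\varphi|^2\le Cr^{-2}$. Let $\chi(t)\in[0,1]$ be smooth, nonincreasing, and zero near $t=0$. Test (8) with $\chi\varphi^2$. The term containing $\chi'$ has a favorable sign, so (9) gives
$$\int\chi\varphi^2|\nabla u|^2\le C\int\chi\big(\varphi|\partial_t\varphi|\,|u-c|^2+\varphi|\nabla\varphi|\,|u-c|\,|\nabla u|\big).$$
Apply Young's inequality and let $\chi\uparrow1$.

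(b) By (a), on each $Q_R$ the sequence is bounded in $L^2_tH^1_x$. By the equation, its time derivatives are bounded in $L^2_tH^{-1}_x$. The Aubin–Lions lemma and a diagonal argument give a subsequence with $u^m\to u$ in $L^2(Q_R)$ and almost everywhere, and $\nabla u^m\rightharpoonup\nabla u$ in $L^2(Q_R)$. The coefficients $G^m_{kl}A(u^m)$ converge boundedly almost everywhere, so the equation passes to the limit. ∎

**Lemma 4.** *There is $\varepsilon\in(0,\frac12]$ with the following property. If $u$ is an $\varepsilon$-solution in $Q_R(P)$ and $e_u(P,R)\le\varepsilon$, then the vertex value*
$$u^*(P):=\lim_{r\to0}\operatorname*{avg}_{Q_r(P)}u\in K$$
*exists, and*
$$\operatorname*{avg}_{Q_r(P)}|u-u^*(P)|^2\le C\,\frac rR\qquad(0<r\le R). \tag{10}$$

*Proof.* By scaling, take $P=0$ and $R=1$, and write $e_u(r)=e_u(0,r)$.

First consider an $E$-valued solution of $\partial_tv=A(c)\Delta v$ in $Q_{1/2}$, with $c\in K$ and $\int_{Q_{1/2}}|v|^2\le|Q_1|$. In a $\langle\cdot,\cdot\rangle_c$-orthonormal eigenbasis, this system consists of heat equations with diffusivities in $[d_*,d^*]$. Interior estimates give $e_v(\theta)\le C_0\theta$ for $\theta\le\frac14$, uniformly in $c$. Fix $\theta\le\frac14$ with $C_0\theta<\theta^{1/2}$.

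We claim that, for small $\varepsilon$, the hypotheses of the lemma imply
$$e_u(\theta)\le\theta^{1/2}e_u(1).$$
Otherwise there are $\frac1m$-solutions $u^m$ violating this inequality, with $0<e_m:=e_{u^m}(1)\le\frac1m$. Put $c^m=\operatorname{avg}_{Q_1}u^m$ and $v^m=(u^m-c^m)/e_m$. Along a subsequence, $c^m\to c\in K$ and $u^m\to c$ almost everywhere. By Lemma 3(a), $\nabla v^m$ is bounded in $L^2(Q_{1/2})$. As in Lemma 3(b), a further subsequence converges in $L^2(Q_{1/2})$ to a function $v$ of the kind just considered. But then $e_v(\theta)\ge\theta^{1/2}>C_0\theta$, a contradiction.

Applying the claim at the radii $\theta^k$ gives $e_u(r)\le Cr^{1/2}$ for all $r\le1$. For $r/2\le s\le r$, the means of $u$ over $Q_s$ and $Q_r$ differ by at most $Ce_u(r)$. Summing over dyadic radii shows that $u^*(0)$ exists and lies within $Cr^{1/2}$ of the mean over $Q_r$. This proves (10). ∎

## 4. The Liouville theorem

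**Lemma 5** (strong maximum principle). *Let $u$ be an ancient solution with $e_u(0,1)\le\varepsilon$, and let $c=u^*(0)$. If $w_\lambda(u)\ge0$ almost everywhere and $w_\lambda(c)=0$, then $w_\lambda(u)=0$ almost everywhere.*

*Proof.* Write $w=w_\lambda(u)$ and $a=a_\lambda$; constants may now depend on $\lambda$. By (10), the boundedness of $u$, and Lemma 3(a),
$$\operatorname*{avg}_{Q_r}\big(|u-c|^2+r^2|\nabla u|^2\big)\le Cr\qquad\text{for all }r>0. \tag{11}$$
For $t<0$ let $\Gamma(t,x)=|t|^{-n/2}\exp\big(-|x|^2/(4a(c)|t|)\big)$, so that $\partial_t\Gamma=-a(c)\Delta\Gamma$. Set
$$g=|u-c|^2\frac{|\nabla\Gamma|^2}{\Gamma}+|\nabla u|^2\,\Gamma+|\nabla u|\,|\nabla\Gamma|+|u-c|\frac{\Gamma}{|t|}.$$

*The function $g$ is integrable on each strip $(-T,0)\times\mathbb R^n$.* The four weights involving $\Gamma$ are bounded on $Q_1\setminus Q_{1/2}$. They are parabolically homogeneous of degrees $-n-2$, $-n$, $-n-1$ and $-n-2$. Hence (11) and the Cauchy–Schwarz inequality give
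$$\int_{Q_r\setminus Q_{r/2}}g\le C(r+r^{1/2}).$$
Summing over dyadic shells shows that $g\in L^1(Q_R)$ for every $R$. As $|x|\to\infty$ within the strip, the weights have Gaussian decay, while the integrals controlled by (11) grow only polynomially. This proves integrability.

*The logarithmic test.* For $L>0$ put
$$f=\log(1+Lw),\qquad \tilde b=\frac{Lw}{1+Lw}\,b .$$
Then $|\tilde b|\le C|\nabla u|$, independently of $L$. By (5) and the chain rule (8),
$$\partial_tf=\operatorname{div}\big(a(u)\nabla f-\tilde b\big)+a(u)|\nabla f|^2-\tilde b\cdot\nabla f .$$
We test this equation with $\Gamma$ times a compactly supported function of $t<0$. Spatial cutoffs can be removed by (11) and Gaussian decay, since $f$ is bounded and $|\nabla f|\le CL|\nabla u|$. It follows that $\mathcal N(t)=\int_{\mathbb R^n}f\,\Gamma\,dx$ has a locally absolutely continuous representative on $(-\infty,0)$, with
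$$\mathcal N'=\int_{\mathbb R^n}\Big[a(u)|\nabla f|^2\Gamma+\big(a(c)-a(u)\big)\nabla f\cdot\nabla\Gamma-\Gamma\,\tilde b\cdot\nabla f+\tilde b\cdot\nabla\Gamma\Big]dx .$$
Here $a(u)\ge d_*$ and $|a(c)-a(u)|\le C|u-c|$. Applying Young's inequality to the two middle terms gives
$$\mathcal N'(t)\ge-C\int_{\mathbb R^n}g(t,x)\,dx,\qquad\text{with $C$ independent of }L. \tag{12}$$

Since $w_\lambda(c)=0$, we have $0\le f\le Lw\le CL|u-c|$. The last term of $g$ therefore shows that $\int_{-1}^0\mathcal N(t)|t|^{-1}dt<\infty$. Hence $\liminf_{t\uparrow0}\mathcal N(t)=0$. Integrating (12) up to times along which $\mathcal N\to0$, we get $\mathcal N\le C_T$ on $(-T,0)$, with $C_T$ independent of $L$. Thus
$$\int_{-T}^0\int_{\mathbb R^n}\log(1+Lw)\,\Gamma\,dx\,dt\le TC_T .$$
Letting $L\to\infty$ forces $w=0$ almost everywhere in the strip. Since $T$ is arbitrary, the lemma follows. ∎

**Proof of Theorem 2.** Choose $K$ to contain the values of the given solution. Define
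$$\mathcal F=\{v\text{ ancient}: e_v(0,1)=\varepsilon/2\},\qquad \Sigma=\{v^*(0):v\in\mathcal F\}\subset K .$$

*Step 1: $\Sigma$ is compact.* By Lemma 3(b), every sequence in $\mathcal F$ has a subsequence converging in $L^2(Q_1)$ to a member of $\mathcal F$. By (10), $\operatorname{avg}_{Q_r}v\to v^*(0)$ uniformly in $v\in\mathcal F$. So the vertex values converge as well.

*Step 2: every nonconstant ancient solution $u$ takes values in $\Sigma$ almost everywhere.* We have $e_u(0,R)>\varepsilon$ for all large $R$. Otherwise (10), applied along a sequence $R\to\infty$, would make $u$ constant.

Let $P=(t_0,x_0)$ be a Lebesgue point of $u$ with respect to parabolic cylinders; almost every point is one. Then $e_u(P,r)\to0$ as $r\to0$. As $R\to\infty$, we have $e_u(P,R)-e_u(0,R)\to0$, because $u$ is bounded and $|Q_R(P)\,\triangle\,Q_R|=o(|Q_R|)$. By continuity, $e_u(P,r)=\varepsilon/2$ for some $r$. The rescaled solution $u(t_0+r^2t,x_0+rx)$ belongs to $\mathcal F$ and has vertex value $u(P)$. Thus $u(P)\in\Sigma$.

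*Step 3: $\Sigma$ is empty.* Suppose not. Choose $c\in\Sigma$ maximizing $(z_1,\dots,z_{N-1})$ lexicographically: maximize $z_1$, then maximize $z_2$ among the maximizers, and so on. Step 1 makes this possible. Take $v\in\mathcal F$ with $v^*(0)=c$. This $v$ is nonconstant, so its values lie in $\Sigma$ almost everywhere.

We show by induction on $j$ that $z_j(v)=z_j(c)$ almost everywhere. Assume this for all smaller indices, and put $\lambda=z_j(c)$. The choice of $c$ gives $z_j(v)\le\lambda$ almost everywhere. By (6), $w_\lambda(v)\ge0$ and $w_\lambda(c)=0$. Lemma 5 gives $w_\lambda(v)=0$, that is, $z_j(v)=\lambda$.

By (7), $v\equiv c$, which contradicts $e_v(0,1)=\varepsilon/2$. So $\Sigma$ is empty, and by Step 2 every ancient solution is constant. ∎

**Corollary 6.** *There are $\gamma>0$ and $C$ such that every $\gamma$-solution in $Q_2$ has a representative satisfying*
$$|u(t,x)-u(t',x')|\le C\big(|x-x'|+|t-t'|^{1/2}\big)^{1/2}\qquad\text{in }Q_1 .$$

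*Proof.* For some integer $m\ge1/\varepsilon$, every $\frac1m$-solution in $Q_m$ satisfies $e_u(0,1)\le\varepsilon$. Otherwise Lemma 3(b) would produce a nonconstant ancient solution. Put $\gamma=1/m$.

If $P\in Q_1$, then $Q_1(P)\subset Q_2$, and scaling gives $e_u(P,\gamma)\le\varepsilon$. So (10) holds at every $P\in Q_1$ with $R=\gamma$. Also $u^*=u$ at Lebesgue points.

Let $P=(t,x)$ and $P'=(t',x')$ lie in $Q_1$, with $t'\le t$ and $r=|x-x'|+|t-t'|^{1/2}\le\gamma/2$. Then $Q_r(P')\subset Q_{2r}(P)$, so
$$|u^*(P)-u^*(P')|^2\le2\operatorname*{avg}_{Q_r(P')}\big(|u-u^*(P)|^2+|u-u^*(P')|^2\big)\le Cr .$$
For larger $r$, use the boundedness of $u$. ∎

## 5. Proof of Theorem 1

### Standard tools

Fix $0<\beta<\min\{\alpha,\,1-(n+2)/p\}$. We use three standard results.

**(T1) Embeddings** ([15, Lemma II.3.3], [17], [18, Chapter 3]). For a bounded interval $I$, we have $\mathbb E(I)\hookrightarrow C(\bar I;X_{\rm tr})$. The map $v\mapsto(v,\nabla v)$ is compact from $\mathbb E(I)$ into $C^{\beta/2,\beta}(\bar I\times\overline\Omega)$. On $\Omega$, the Gagliardo–Nirenberg inequalities give
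$$\|\nabla v\|_{L^{2p}}^2\le C\|v\|_{L^\infty}\|v\|_{W^{2,p}},\qquad \|v\|_{C^1}\le C\|v\|_{L^2}^{\frac2{n+4}}\|v\|_{C^2}^{\frac{n+2}{n+4}} .$$

**(T2) Linear theory.** Let $\hat u:[0,\ell]\times\overline\Omega\to K$ be continuous, with $K\subset\mathcal S^\circ$ compact. For $f\in L^p(0,\ell;X_0)$, the problem
$$\partial_tv-A(\hat u)\Delta v=f,\qquad\partial_\nu v=0,\qquad v(0)=0$$
has a unique solution in $\mathbb E(0,\ell)$, and $\|v\|_{\mathbb E}\le C\|f\|_{L^p}$ [8, Theorem 2.1]. If $\hat u,f\in C^{\beta/2,\beta}$, then $v\in C^{1+\beta/2,2+\beta}$ and $\|v\|_{C^{1+\beta/2,2+\beta}}\le C\|f\|_{C^{\beta/2,\beta}}$ ([19, Theorem 4.9]; [15, Theorem VII.10.1]).

The ellipticity and complementing conditions in these theorems concern frozen coefficients. They hold because, by (3), each frozen problem consists of $N-1$ Neumann heat equations. The only compatibility condition is $\partial_\nu v(0)=0$. Since operator inversion is continuous, the two constants are uniform for $K$-valued $\hat u$ in precompact subsets of $C^0$ and of $C^{\beta/2,\beta}$, respectively.

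**(T3) Local existence** ([7]; [18, Theorem 5.1.1]). Let $V\subset X_{\rm tr}$ be open, and let $(\mathcal A,F):V\to\mathcal L(X_1,X_0)\times X_0$ be locally Lipschitz. Suppose $v_0\in V$ and $\mathcal A(v_0)$ has maximal $L^p$ regularity on bounded intervals. Then $v'+\mathcal A(v)v=F(v)$, $v(0)=v_0$, has a unique solution in $\mathbb E(0,T)$ for some $T>0$.

Write (2) as
$$\partial_tu-A(u)\Delta u=F(u):=\sum_kDA(u)[\partial_ku]\,\partial_ku,\qquad|F(u)|\le C|\nabla u|^2 .$$
Since $X_{\rm tr}\hookrightarrow C^1$, (T2) and (T3) apply to $u-\bar u$. They give a unique maximal $\mathcal S^\circ$-valued strong solution, on an interval $[0,T_*)$.

### Step 1: the solution stays in a compact subset of $\mathcal S^\circ$

Let $w=\pm w_\lambda(u)$, and suppose $w(0)\le0$. On compact subintervals of $[0,T_*)$ the drift $b$ is bounded. The flux in (5) has zero normal component. Testing (5) with $w_+$ gives
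$$\frac12\frac d{dt}\int_\Omega w_+^2=\int_\Omega\big(-a_\lambda|\nabla w_+|^2+w_+\,b\cdot\nabla w_+\big)\le\frac{\|b\|_\infty^2}{4d_*}\int_\Omega w_+^2 .$$
By Gronwall's lemma, $w\le0$ on $[0,T_*)$.

By (6), each $z_j(u)$ therefore stays in $[\min z_j(u^0),\max z_j(u^0)]$, a compact subset of its gap. Formula (7) gives $u_i\ge\kappa>0$ on $[0,T_*)\times\overline\Omega$. We use Sections 3 and 4 with this $\kappa$.

### Step 2: the solution is uniformly continuous on $[0,T_*)\times\overline\Omega$

Let $x_0\in\partial\Omega$. After a rigid motion, $x_0=0$ and locally $\Omega=\{x_n>\psi(x')\}$, with $\psi(0)=0$ and $\nabla\psi(0)=0$. Put
$$\Theta(y)=(y',\psi(y')+|y_n|),\qquad \tilde u(t,y)=u(t,\Theta(y)),\qquad G=(D\Theta^{\sf T}D\Theta)^{-1}.$$
Since $G(y)\to I$ as $y\to0$, we can choose $\rho$ with $4\rho^2<T_*$ and $|G-I|\le\gamma$ on $B_{2\rho}$, where $\gamma$ is from Corollary 6.

On each half-ball $B_{2\rho}^\pm=B_{2\rho}\cap\{\pm y_n>0\}$, the map $\Theta$ is a volume-preserving diffeomorphism into $\Omega$. It takes the flat face into $\partial\Omega$. Changing variables and using the no-flux condition, we obtain
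$$\int_0^{T_*}\!\!\int_{B_{2\rho}^\pm}\Big(-\tilde u\,\partial_t\varphi+\sum_{k,l}G_{kl}A(\tilde u)\partial_l\tilde u\,\partial_k\varphi\Big)=0$$
for every $\varphi\in C_c^\infty((0,T_*)\times B_{2\rho})$. The function $\tilde u$ is Lipschitz in $y$ across the flat face, locally uniformly in time. Adding the two identities shows that $\tilde u$ is a $\gamma$-solution in $(0,T_*)\times B_{2\rho}$.

Apply Corollary 6, rescaled, on all cylinders $Q_{2\rho}(t,0)$ with $4\rho^2\le t<T_*$. Together with continuity on compact time intervals, this shows that $\tilde u$ is uniformly continuous on $[0,T_*)\times B_\rho$. Near an interior point, apply Corollary 6 to $u$ itself. A finite covering of $\overline\Omega$ completes the step.

### Step 3: global existence

We first show that for each $\eta>0$ there is $C_\eta$ with
$$\|F(u(t))\|_{L^p}\le C\eta\,\|u(t)-\bar u\|_{W^{2,p}}+C_\eta\qquad\text{for a.e. }t<T_*, \tag{13}$$
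where $C$ is independent of $\eta$. By Step 2 and the Arzelà–Ascoli theorem, there are finitely many smooth functions such that each $u(t)-\bar u$ is uniformly within $\eta$ of one of them, say $h$. By (T1),
$$\|\nabla u\|_{L^{2p}}^2\le2\|\nabla(u-\bar u-h)\|_{L^{2p}}^2+2\|\nabla h\|_{L^{2p}}^2\le C\eta\|u-\bar u\|_{W^{2,p}}+C_\eta .$$
This proves (13).

Fix $\ell\in(0,T_*)$. For $0\le s<T_*-\ell$ and $t\in[0,\ell]$, put $u^s(t)=u(s+t)$ and $v^s(t)=t\,(u^s(t)-\bar u)$. Then $v^s\in\mathbb E(0,\ell)$ and
$$\partial_tv^s-A(u^s)\Delta v^s=tF(u^s)+u^s-\bar u,\qquad v^s(0)=0. \tag{14}$$
By Step 2, the family $\{u^s\}$ is precompact in $C^0$. So (T2) and (13) give, uniformly in $s$,
$$\|v^s\|_{\mathbb E(0,\ell)}\le C_\ell\,\eta\,\|v^s\|_{\mathbb E(0,\ell)}+C_{\ell,\eta}.$$
Choose $\eta=1/(2C_\ell)$ and absorb the first term. Dividing by $t$ on $(\ell/2,\ell)$ yields
$$\sup_{0\le s<T_*-\ell}\|u-\bar u\|_{\mathbb E(s+\ell/2,\,s+\ell)}<\infty. \tag{15}$$

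Suppose $T_*<\infty$. Letting $s\uparrow T_*-\ell$ in (15) gives $u-\bar u\in\mathbb E(T_*-\ell/2,T_*)$. By (T1), $u(T_*)-\bar u$ exists in $X_{\rm tr}$, and $u(T_*)$ takes values in $K$. Then (T3) continues the solution beyond $T_*$, a contradiction. Hence $T_*=\infty$.

Any other strong solution is continuous and agrees with $u$ as long as it stays in $\mathcal S^\circ$. Since $u$ stays in $K$, the two agree for all time. This proves assertions 1 and 2.

### Step 4: classical regularity

Take $\ell=t_0$. By (15), the functions $u^s-\bar u$ with $s\ge\ell/2$ are bounded in $\mathbb E(0,\ell)$. By (T1), these $u^s$ form a precompact subset of $C^{\beta/2,\beta}$, and the right-hand sides of (14) are bounded in that space.

By (T2), the $v^s$ are bounded in $C^{1+\beta/2,2+\beta}$. So $u$ is bounded in this norm on $[s+\ell/2,s+\ell]\times\overline\Omega$, uniformly in $s\ge\ell/2$. These overlapping intervals cover $[t_0,\infty)$, which proves assertion 3.

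### Step 5: exponential decay

The mean $\bar u$ is conserved and lies in $K$. The relative entropy in the theorem equals $\mathcal H(t)=\int_\Omega H(u|\bar u)\,dx$. By (3), Poincaré's inequality and (9), there is $\mu>0$ such that
$$\mathcal H'=-\int_\Omega\sum_k\langle\partial_ku,A(u)\partial_ku\rangle_u\le-d_*\|\nabla u\|_{L^2}^2\le-\mu\,\mathcal H .$$
Hence $\frac12\|u(t)-\bar u\|_{L^2}^2\le\mathcal H(t)\le e^{-\mu t}\mathcal H(0)$.

By Step 4, $u(t)$ is bounded in $C^2$ for $t\ge1$. The second inequality in (T1) then gives
$$\|u(t)-\bar u\|_{C^1}\le Ce^{-\mu t/(n+4)} .$$
This also holds on $[0,1]$, since $u\in C([0,1];C^1(\overline\Omega))$. Theorem 1 is proved. ∎

## 6. Repeated parameters

**Theorem 7.** *Theorems 1 and 2 remain true for arbitrary real $\delta_1,\dots,\delta_N$, not necessarily distinct, provided $d_*\le d_i\le d^*$.*

*Proof.* Positivity of the $\delta_i$ was never used. Group the species by the value of $\delta_i$, and let $M$ be the number of groups. The function $w_\lambda(u)$ depends only on the $M$ group totals. It has one zero in each of the $M-1$ gaps, and these zeros determine the totals by (7). Facts (3)–(6) are unchanged.

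For each pair $i\ne k$ with $\delta_i=\delta_k$, add the ratio $z=u_i/u_k$ to the list of labels. To this label and a level $\lambda>0$, attach the linear form $w(u)=\lambda u_k-u_i$. It has the sign of $\lambda-z$, as in (6). It satisfies (4) and (5) with diffusivity $a=d_i=d_k$. The enlarged list of continuous labels determines $u$. Sections 3 and 4 use only these properties and (3), so they apply unchanged.

In Step 1 of Section 5, every label again stays between its initial minimum and maximum. So the group totals are bounded below and the ratios within groups are bounded above. This gives $u_i\ge\kappa>0$. Steps 2–5 do not involve the labels. ∎

For positive $\delta_i$, the choice $\sigma=0$, $\tau=(\sum_ku_k/\delta_k)^{-1}$ gives the constant pair diffusivities $\mathcal D_{ik}=\delta_i\delta_k$. Theorem 7 therefore contains [4, Corollary 1.2], including the case of repeated factors.
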